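\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fr}{\mathrm{F}}
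\newcommand{\op}{\mathrm{op}}
\newcommand{\tM}{\widetilde{M}}

\title{A Short Proof of List-Decodable Covariance Estimation\\
in Relative Frobenius Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of estimating the covariance of a Gaussian on $\R^d$ when
only an $\alpha$-fraction of the data comes from it. Diakonikolas, Kane, Lee,
Pensia and Pittas gave a spectral algorithm that returns $O(1/\alpha)$ disjoint
clusters, one of which holds nearly all the inliers and determines the
covariance to relative Frobenius error $\poly(1/\alpha)$. We give a short,
self-contained proof of their theorem, using a modified algorithm. A single
deterministic charging argument bounds every inlier that the algorithm deletes or
puts in the wrong cluster. It replaces the martingale analysis, the uniform tail
bounds and the induction over the recursion tree. The bounds also improve: the
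sample size drops from $\tilde O(d^2/\alpha^6)$ to $\tilde O(d^2/\alpha)$, and
the error from $O(\alpha^{-4}\log(1/\alpha))$ to $O(\alpha^{-7/2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The mean and covariance of a high-dimensional Gaussian can be estimated
efficiently even if an adversary controls a small constant fraction of the
data~\cite{DKK+16,LRV16}. Once the adversary controls most of the data, it can
plant several equally plausible Gaussians, and no single answer can be right.
List-decodable learning~\cite{BBV08,CSV17} therefore asks for a few hypotheses,
one of which is accurate.

For covariances, the cost of list-decoding depends on the meaning of
``accurate''. Let $\alpha<1/2$ be the fraction of inliers. Nontrivial accuracy in
total variation is achievable in time $d^{\poly(1/\alpha)}$~\cite{IK22}, and
statistical query lower bounds suggest that the exponent must grow with
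$1/\alpha$~\cite{DKS17,DKP+21}. Diakonikolas, Kane, Lee, Pensia and
Pittas~\cite{DKL+23} showed that a weaker goal can be met in time
$\poly(d/\alpha)$: finding a matrix $H$ with
$\|H^{-1/2}\Sigma H^{-1/2}-I\|_\fr\le\poly(1/\alpha)$. This guarantee supplies
the partial clustering step in the robust learning of Gaussian
mixtures~\cite{BDJ+22}.

Most of the work in~\cite{DKL+23} goes into showing that the inliers stay together
while the data is repeatedly filtered and divided. The purpose of this paper is to
reduce that work to one elementary inequality.

\subsection{Our Results}

We use the corruption model of~\cite{DKL+23}.

\begin{definition}[Corruption model]\label{def:model}
Let $S$ be a multiset of $n$ points in $\R^d$, the \emph{inliers}, where
$\alpha m\le n\le m$. An adversary who sees $S$ overwrites $\ell\le\eps n$ of its
points and appends $m-n$ more, all arbitrarily. The resulting multiset $T$ of $m$
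points is an \emph{$(\alpha,\eps)$-corruption} of $S$. The algorithm is not told
$n$ or $\ell$.
\end{definition}

\begin{theorem}[List-Decodable Covariance Estimation]\label{thm:intro}
Let $C$ be a large enough absolute constant, let $\alpha,\delta\in(0,1/2)$ and
$\eps\le0.05$, and let $m\ge Cd^2\log^3(d/\delta)/\alpha$. Let $S$ consist of
i.i.d.\ samples from $\cN(\mu,\Sigma)$ with $\Sigma\succ0$, and let $T$ be an
$(\alpha,\eps)$-corruption of $S$ of size $m$. Given $T$, $\alpha$ and $\delta$,
Algorithm~\ref{alg:main} runs in time $O(m^2d^2\log(m/\delta))=\tilde O(m^2d^2)$
and returns at most $2/\alpha$ disjoint subsets of $T$, each of size at least
$\alpha m/2$. With probability at least $1-\delta$, one returned set $T_i$ has
both of the following properties.
\begin{itemize}
\item $|T_i\cap S|\ge(1-0.01\alpha)(n-\ell)$.
\item The matrix $H_i=\E_{x\sim T_i}[xx^\top]$ is invertible, and
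$\|H_i^{-1/2}\Sigma H_i^{-1/2}-I\|_\fr\lesssim\alpha^{-7/2}$.
\end{itemize}
\end{theorem}

This contains the main result of~\cite[Theorem~1.2]{DKL+23}, which assumes
$m\gtrsim d^2\log^5(d/\alpha\delta)/\alpha^6$ and has error
$O(\alpha^{-4}\log(1/\alpha))$. The logarithm in the running time is the cost of
running the power method to the required confidence, a step that both algorithms
use. That paper also has a version for non-Gaussian inliers and singular $\Sigma$
(its Theorem~4.1), which we recover in Section~\ref{sec:stable}.

\subsection{Overview of Techniques}

We keep the outer loop of~\cite{DKL+23}. Given a candidate set $U$, we normalize
it by its second moment matrix and find a quadratic form $p$ of nearly maximal
variance on $U$. If this variance is small, $U$ is a good answer. Otherwise we use
$p$ to delete points or to divide $U$ in two. While $U$ retains most inliers, $p$
has variance $O(1/\alpha^2)$ on them. Our proof departs from theirs in three ways.

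\paragraph{Landmarks.}
Sort the values of $p$ on $U$ and mark every $k$-th one, where
$k\approx\alpha m/4$. The inlier values fill a short interval with at least $2k$
points, so some landmark $q$ is close to their center. We filter using the squared
distance to the nearest landmark, and we divide in the middle of a wide gap
between landmarks. If neither is possible, $p$ has small variance. The analysis
refers only to $q$, so it needs no estimate of a median and no tail bound.

\paragraph{One charging argument.}
Every point has a counter. Filtering adds a multiple of the point's score to its
counter, and the point is deleted when the counter reaches $1$. In the analysis, a
division is treated as the same operation: each point on the side away from $q$ is
charged $1$. In both cases the charge is at most a multiple of $(p-q)^2$, so the
inliers pay a tiny share of it. A lost point has paid at least $1$, and no point
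pays more than $2$. This bounds all losses over the whole execution at once. The
argument is deterministic, so the stopped martingale of~\cite{DKL+23} and its
level-by-level union bound are not needed.

\paragraph{One property of the sample.}
All we use about Gaussian samples is that $\E_S[g^2]\le1.1\,\E_{\cN(\mu,\Sigma)}[g^2]$
for every polynomial $g$ of degree at most two. This follows from one application
of the matrix Chernoff bound. It replaces the five-part stability condition
of~\cite{DKL+23}, which rests on the uniform tail estimates of~\cite{DKK+16}.

\subsection{Related Work}

The closest work is~\cite{DKL+23}, and we know of no later simplification of its
proof. Besides the outer loop, we take from it the observation that the second
moment of $U$ dominates that of the inliers, and the use of a fourth moment bound
as a certificate. Lemmas~\ref{lem:normalize} and~\ref{lem:certificate} are
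shortened forms of its arguments, proved here in full.

Spectral filtering comes from~\cite{DKK+16}, and filtering with several
surviving branches from~\cite{DKS18}. For mean estimation, \cite{DKK20} gave a
deterministic multifilter that needs only a variance bound and downweights points
by their squared distance from a quantile interval. Our score is a relative of
theirs. Their candidates are weighted and may overlap, whereas
Theorem~\ref{thm:intro} asks for disjoint, unweighted sets. Raising counters until
one reaches its limit is the pricing method of Bar-Yehuda and Even~\cite{BE81},
and taking every $k$-th order statistic is the standard way to build a net for
intervals.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the condition on the inliers.
Section~\ref{sec:round} gives the algorithm and studies one round of it.
Section~\ref{sec:main} proves Theorem~\ref{thm:intro}, and
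Appendix~\ref{app:sample} verifies the condition for Gaussian samples.
Section~\ref{sec:stable} is an extension that the main proof does not use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

Repeated points of a multiset count as distinct elements. We write $\E_U$ and
$\Var_U$ for the mean and variance under the uniform distribution on $U$. For
symmetric matrices, $\langle A,B\rangle=\tr(AB)$. A \emph{unit matrix} is a
symmetric $A$ with $\|A\|_\fr=1$. For $H\succeq0$, the matrix $H^{\dagger/2}$ is
the square root of its pseudoinverse, and $\Pi_H$ is the orthogonal projection onto
its range. The notation $\lesssim$ hides an absolute constant. Running times count
arithmetic operations, with $O(d^3)$ for diagonalizing a $d\times d$ matrix.

The inlier distribution $D$ has mean $\mu$, covariance $\Sigma$ and second moment
matrix $M=\Sigma+\mu\mu^\top$. Expanding $M$ gives, for every symmetric $B$,
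\begin{equation}\label{eq:trace}
\tr(BMBM)=\|\Sigma^{1/2}B\Sigma^{1/2}\|_\fr^2+2\|\Sigma^{1/2}B\mu\|_2^2
+(\mu^\top B\mu)^2 .
\end{equation}

\subsection{Miscellaneous Facts}

We use three standard facts. The inequality in the first is immediate
from~\eqref{eq:trace}.

\begin{fact}\label{fact:var}
If $X\sim\cN(\mu,\Sigma)$ and $B$ is symmetric, then
\[
\Var[X^\top BX]=2\|\Sigma^{1/2}B\Sigma^{1/2}\|_\fr^2+4\|\Sigma^{1/2}B\mu\|_2^2
\le2\tr(BMBM).
\]
\end{fact}

\begin{fact}[{Matrix Chernoff bound \cite[Theorem 1.1]{Tro12}}]\label{fact:chernoff}
Let $Y_1,\dots,Y_n$ be independent $N\times N$ random matrices with
$0\preceq Y_i\preceq RI$ and $\E[Y_i]=I$. Then $\sum_iY_i\preceq1.1\,nI$ except
with probability at most $Ne^{-n/(300R)}$.
\end{fact}

\begin{fact}[Power method \cite{KW92}]\label{fact:power}
Let $\cC$ be a positive semidefinite operator on an $N$-dimensional Euclidean
space, and let $\gamma\in(0,1/2)$. From a random start, $O(\log(N/\gamma))$
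applications of $\cC$ yield a unit vector $v$ such that
$\langle v,\cC v\rangle\ge\frac12\|\cC\|_\op$ with probability at least $1-\gamma$.
\end{fact}

\subsection{Deterministic Conditions}

\begin{definition}[Regular set]\label{def:regular}
Let $L\ge1$. A multiset $W\subset\R^d$ is \emph{$L$-regular} for $D$ if
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item\label{R1} $M\preceq L\,\E_W[xx^\top]$, and
\item\label{R2} $\E_W\big[(x^\top Bx-\langle B,M\rangle)^2\big]\le L\tr(BMBM)$ for
every symmetric $B$.
\end{enumerate}
\end{definition}

The following lemma is proved in Appendix~\ref{app:sample}.

\begin{lemma}[Gaussian samples are regular]\label{lem:sample}
Let $S$ consist of $n\ge Cd^2\log^3(d/\delta)$ i.i.d.\ samples from
$D=\cN(\mu,\Sigma)$. With probability at least $1-\delta/2$, every $W\subseteq S$
with $|W|\ge0.9n$ is $4$-regular for $D$.
\end{lemma}

\section{Analysis of a Single Round of the Algorithm}\label{sec:round}

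The algorithm has two parameters: the regularity constant $L$, and the fraction
$\beta\in(0,1)$ of inliers that it may lose. For Theorem~\ref{thm:intro} we take
$L=4$ and $\beta=0.01\alpha$. Assume that $m\ge4/\alpha$, and set
\begin{equation}\label{eq:params}
k=\Big\lfloor\frac{\alpha m}{4}\Big\rfloor\ge\frac{\alpha m}{8},\qquad
\sigma=\frac{2L^{3/2}}{\alpha},\qquad
r=\frac{12\sigma}{\sqrt{\alpha\beta}},\qquad\text{so that}\qquad
kr^2\ge\frac{18\sigma^2m}{\beta}.
\end{equation}
Each round works on one set $U\subseteq T$. For this set and a unit matrix $A$,
write
\[
H=\E_U[xx^\top],\qquad \tM=H^{\dagger/2}MH^{\dagger/2},\qquad
p_A(x)=x^\top H^{\dagger/2}AH^{\dagger/2}x .
\]
Note that $\E_U[p_A]=\langle A,\Pi_H\rangle$. All lemmas in this section are under
the following assumption.

\begin{mdframed}
\begin{assumption}\label{ass:round}
The set $U$ contains a subset $W$ that is $L$-regular for $D$ and has
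$|W|\ge\frac23\alpha m$.
\end{assumption}
\end{mdframed}

\begin{lemma}[Normalization]\label{lem:normalize}
We have $M\preceq(2L/\alpha)H$ and $\|\tM\|_\op\le2L/\alpha$. Every unit matrix $A$
satisfies $\E_W\big[(p_A-\langle A,\tM\rangle)^2\big]\le\sigma^2$.
\end{lemma}

\begin{proof}
By \ref{R1}, $H\succeq\frac{|W|}{|U|}\E_W[xx^\top]\succeq\frac{\alpha}{2L}M$, which
gives the first two claims. For the third, apply \ref{R2} to
$B=H^{\dagger/2}AH^{\dagger/2}$. Here $\langle B,M\rangle=\langle A,\tM\rangle$ and
$\tr(BMBM)=\|\tM^{1/2}A\tM^{1/2}\|_\fr^2\le(2L/\alpha)^2$.
\end{proof}

\begin{algorithm}[ht]
\caption{List-decoding with landmarks and counters}\label{alg:main}
\begin{algorithmic}[1]
\State Make $T$ the only active set, and set $s(x)\gets0$ for all $x\in T$.
\While{some active set $U$ has $|U|\ge\alpha m/2$}
  \State\label{line:power} By the power method, with failure probability
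  $\delta/(4m)$, find $p=p_A$ with $\Var_U[p]\ge\frac12\max_{A'}\Var_U[p_{A'}]$,
  where $A$ and $A'$ are unit matrices.
  \State $J\gets\lfloor|U|/k\rfloor-1$. For $1\le j\le J$, let $q_j$ be the
  $jk$-th smallest value of $p$ on $U$.\Comment{Landmarks}
  \State $f(x)\gets\min_j\,(p(x)-q_j)^2$ for $x\in U$.
  \If{$\sum_{x\in U}f(x)\ge kr^2$}\Comment{Filter}
    \State $\lambda\gets\min\{(1-s(x))/f(x):x\in U,\ f(x)>0\}$.
    \State $s(x)\gets s(x)+\lambda f(x)$ for $x\in U$. Delete from $U$ all points
    with $s(x)=1$.
  \ElsIf{$q_{j+1}-q_j\ge2r$ for some $j<J$}\Comment{Divide}
    \State $\tau\gets(q_j+q_{j+1})/2$.
    \State Replace $U$ by the active sets $\{x\in U:p(x)\le\tau\}$ and
    $\{x\in U:p(x)>\tau\}$.
  \Else
    \State Output $U$ and make it inactive.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:main}, $J\ge1$ because $|U|\ge2k$. Points of active sets
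always have $s(x)<1$, so $\lambda>0$. A filtering round deletes at least one point.

\begin{remark}[List size and running time]\label{rem:time}
The output sets are disjoint and have size at least $\alpha m/2$, so there are at
most $2/\alpha\le m$ of them. Regard each deleted point as a set of its own. Then
every round that filters or divides strictly refines a partition of $T$, so there
are at most $2m$ rounds in all. In one round, computing the points
$y=H^{\dagger/2}x$ takes time $O(md^2+d^3)$. We have
$\Var_U[p_A]=\langle A,\cC A\rangle$ for the operator
\[
\cC A=\E_U\big[\langle A,yy^\top-\Pi_H\rangle\,(yy^\top-\Pi_H)\big]
\]
on symmetric matrices, and $\cC$ can be applied in time $O(md^2)$. Given the values
of $p$, the remaining steps take time $O(m\log m)$. By Fact~\ref{fact:power}, the
total time is $O(m^2d^2\log(md/\delta)+md^3)$, and with probability at least
$1-\delta/2$ every execution of Line~\ref{line:power} succeeds.
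\end{remark}

\subsection{Certificate Lemma: An Output Set Is Accurate}

\begin{lemma}[Certificate]\label{lem:certificate}
If Line~\ref{line:power} succeeds and the round outputs $U$, then
\[
\|H^{\dagger/2}\Sigma H^{\dagger/2}-\Pi_H\|_\fr\le2\sigma+32r\alpha^{-3/2}.
\]
\end{lemma}

\begin{proof}
The round does not divide, so $|p(x)-q_1|\le\sqrt{f(x)}+2r(J-1)$ for $x\in U$. It
does not filter, so $\E_U[f]\le r^2$. Hence
$\Var_U[p]^{1/2}\le\E_U[(p-q_1)^2]^{1/2}\le2rJ\le16r/\alpha$. For every unit matrix
$A$, Line~\ref{line:power} now gives
\[
\E_W\big[(p_A-\langle A,\Pi_H\rangle)^2\big]\le\frac{|U|}{|W|}\Var_U[p_A]
\le\frac2\alpha\cdot2\Big(\frac{16r}{\alpha}\Big)^2=\big(32r\alpha^{-3/2}\big)^2 .
\]
By Lemma~\ref{lem:normalize} and the triangle inequality in $L_2(W)$, we get
$|\langle A,\tM-\Pi_H\rangle|\le\sigma+32r\alpha^{-3/2}$. Maximizing over $A$ bounds
$\|\tM-\Pi_H\|_\fr$ by the same quantity. Finally,
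$\tM-H^{\dagger/2}\Sigma H^{\dagger/2}$ has rank at most one and lies between $0$
and $\tM$, so its Frobenius norm is at most $2L/\alpha\le\sigma$.
\end{proof}

\subsection{Filtering and Dividing: The Inliers Pay a Small Share}

\begin{lemma}[A good landmark]\label{lem:landmark}
Some $q\in\{q_1,\dots,q_J\}$ satisfies $\E_W[(p-q)^2]\le9\sigma^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normalize}, $\E_W[(p-c)^2]\le\sigma^2$ for some $c\in\R$. By
Chebyshev's inequality, at least $\frac34|W|\ge2k$ points of $U$ have
$|p(x)-c|\le2\sigma$. These points occupy consecutive ranks in the sorted order,
so their ranks include $jk$ and $(j+1)k$ for some $j\ge1$. Then $j\le J$ and
$|q_j-c|\le2\sigma$. The triangle inequality in $L_2(W)$ finishes the proof.
\end{proof}

Fix such a landmark $q$. For a round that does not output $U$, we define a
\emph{successor} $U'\subsetneq U$ and a \emph{charge} $\varphi:U\to[0,1]$.
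\begin{itemize}
\item If the round filters, $U'$ is what remains of $U$, and $\varphi=\lambda f$ is
the increase in the counters.
\item If the round divides, $U'$ is the part on the same side of $\tau$ as $q$, and
$\varphi$ is the indicator function of the other part.
\end{itemize}

\begin{lemma}[Charging]\label{lem:charge}
In both cases,
$\displaystyle\sum_{x\in W}\varphi(x)\le\frac{\beta|W|}{2m}\sum_{x\in U}\varphi(x)$.
\end{lemma}

\begin{proof}
We claim that, for some $\lambda>0$,
\begin{equation}\label{eq:both}
\varphi\le\lambda\,(p-q)^2\ \text{ on }U
\qquad\text{and}\qquad
\sum_{x\in U}\varphi(x)\ge\lambda kr^2 .
\end{equation}
For a filtering round this holds with the algorithm's $\lambda$, since
$f\le(p-q)^2$. For a dividing round take $\lambda=1/r^2$. Every landmark is at
distance at least $r$ from $\tau$, so charged points have $|p(x)-q|\ge r$. Each
part has at least $k$ points, since the landmarks have ranks between $k$ and
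$|U|-k$ and there is one on each side of $\tau$. This proves~\eqref{eq:both}. By
Lemma~\ref{lem:landmark},
\[
\sum_{x\in W}\varphi(x)\le9\lambda\sigma^2|W|
\le\frac{9\sigma^2|W|}{kr^2}\sum_{x\in U}\varphi(x),
\]
and $kr^2\ge18\sigma^2m/\beta$ by~\eqref{eq:params}.
\end{proof}

\section{Proof of Theorem~\ref{thm:intro}}\label{sec:main}

We first prove a statement that involves no sampling assumption.

\begin{theorem}[List-Decoding from Regularity]\label{thm:main}
Let $|T|=m\ge4/\alpha$, and let $G\subseteq T$ satisfy
$(1-\beta)|G|\ge\frac23\alpha m$. Suppose that every $W\subseteq G$ with
$|W|\ge(1-\beta)|G|$ is $L$-regular for $D$. If every execution of
Line~\ref{line:power} succeeds, then Algorithm~\ref{alg:main} outputs a set $U$ such
that, with $H=\E_U[xx^\top]$,
\[
|U\cap G|\ge(1-\beta)|G|,\qquad M\preceq\frac{2L}{\alpha}H,\qquad
\|H^{\dagger/2}\Sigma H^{\dagger/2}-\Pi_H\|_\fr\lesssim
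\frac{L^{3/2}}{\alpha^3\sqrt\beta}.
\]
\end{theorem}

\begin{proof}
Start from $U_0=T$ and follow successors. We show by induction that each set $U_t$
reached in this way satisfies $|G\setminus U_t|\le\beta|G|$. This is clear for $t=0$.

Suppose that it holds for $U_0,\dots,U_t$. Then each of these sets $U_i$ satisfies
Assumption~\ref{ass:round} with $W=G\cap U_i$. In particular $|U_t|\ge\alpha m/2$,
so some round works on $U_t$. If that round does not output $U_t$, let $U_{t+1}$ be
the successor. Let $\Phi(x)$ be the total charge to $x$ in the rounds on
$U_0,\dots,U_t$. As long as a point stays in the sets that we follow, its total
charge equals its counter and is less than $1$. It leaves either when its counter
reaches $1$, or in a division that charges it $1$. It is never charged afterwards.
Thus $\Phi\le2$ on $T$, and $\Phi\ge1$ outside $U_{t+1}$. Summing
Lemma~\ref{lem:charge} over these rounds gives
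\[
|G\setminus U_{t+1}|\le\sum_{x\in G}\Phi(x)
\le\frac{\beta|G|}{2m}\sum_{x\in T}\Phi(x)\le\beta|G| ,
\]
which completes the induction.

The sets $U_t$ strictly shrink, so one of them is output.
Lemmas~\ref{lem:normalize} and~\ref{lem:certificate} apply to it,
and~\eqref{eq:params} gives the stated error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $L=4$ and $\beta=0.01\alpha$. Since $m\ge\max(d,4/\alpha)$,
Remark~\ref{rem:time} gives the running time and the claims about the list. With
probability at least $1-\delta$, the conclusion of Lemma~\ref{lem:sample} holds and
Line~\ref{line:power} always succeeds. Let $G$ consist of the $n-\ell$ inliers that
were not overwritten. Then
\[
(1-\beta)|G|\ge0.995\cdot0.95\,n\ge0.9n\ge\tfrac23\alpha m,
\]
so Theorem~\ref{thm:main} applies. The set it provides contains at least
$(1-0.01\alpha)(n-\ell)$ points of $S$. Its second moment matrix $H$ is invertible
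because $0\prec M\preceq(8/\alpha)H$. Hence $\Pi_H=I$, and the error is
$O(\alpha^{-3}\beta^{-1/2})=O(\alpha^{-7/2})$.
\end{proof}

\section{Application to Stable Sets}\label{sec:stable}

We now recover~\cite[Theorem~4.1]{DKL+23}. Conditions (i)--(iii) below are implied
by three of the five parts of the stability condition assumed there. The other two
parts are not needed.

\begin{corollary}\label{cor:stable}
Fix constants $C_1>0$ and $\eps_0\in(0,0.01]$. Let $\Sigma$ have any rank, and
suppose that $\Var_D[X^\top BX]\le
C_1(\|\Sigma^{1/2}B\Sigma^{1/2}\|_\fr^2+\|\Sigma^{1/2}B\mu\|_2^2)$ for all symmetric
$B$. Let $T$ be an $(\alpha,\eps_0)$-corruption of $S$ with $m\ge4/\alpha$. Suppose
that every $W\subseteq S$ with $|W|\ge(1-2\eps_0)n$ satisfies, for all vectors $v$
and symmetric $B$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\E_W[v^\top(x-\mu)]|\le0.1\|\Sigma^{1/2}v\|_2$,
\item $|\langle B,\E_W[(x-\mu)(x-\mu)^\top]-\Sigma\rangle|
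\le0.1\|\Sigma^{1/2}B\Sigma^{1/2}\|_\fr$,
\item $\Var_W[x^\top Bx]\le4\Var_D[X^\top BX]$.
\end{enumerate}
Run Algorithm~\ref{alg:main} with $L=4C_1+2$ and $\beta=\eps_0\alpha$. With
probability at least $1-\delta$, it outputs a set $U$ with
$|U\cap S|\ge(1-0.01\alpha)(n-\ell)$ for which $H^{\dagger/2}\Sigma H^{\dagger/2}$ is
within Frobenius distance $O(\alpha^{-7/2})$ of both $\Pi_H$ and $\Pi_\Sigma$. The
list size and running time are as in Remark~\ref{rem:time}.
\end{corollary}

\begin{proof}
We check that each such $W$ is $L$-regular. Put $a=|v^\top\mu|$ and
$b=\|\Sigma^{1/2}v\|_2$. Conditions (i) and (ii) give
$\E_W[(v^\top x)^2]\ge a^2-0.2ab+0.9b^2\ge0.8\,v^\top Mv$, which proves \ref{R1}.
Together with~\eqref{eq:trace}, they also give
\[
\big|\E_W[x^\top Bx]-\langle B,M\rangle\big|
\le0.1\|\Sigma^{1/2}B\Sigma^{1/2}\|_\fr+0.2\|\Sigma^{1/2}B\mu\|_2
\le0.3\tr(BMBM)^{1/2}.
\]
By (iii), $\Var_W[x^\top Bx]\le4C_1\tr(BMBM)$, and \ref{R2} follows. The surviving
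inliers $G$ have $(1-\beta)|G|\ge(1-2\eps_0)n\ge\frac23\alpha m$, so
Theorem~\ref{thm:main} gives everything except the bound for $\Pi_\Sigma$.

Since $\Sigma\preceq(2L/\alpha)H$, the range of $H$ contains that of $\Sigma$. Thus
$\|\Pi_H-\Pi_\Sigma\|_\fr^2=\Delta$, where $\Delta=\rank H-\rank\Sigma$. The matrix
$H^{\dagger/2}\Sigma H^{\dagger/2}$ vanishes on a $\Delta$-dimensional subspace of
the range of $H$, so $\Delta\le\|H^{\dagger/2}\Sigma H^{\dagger/2}-\Pi_H\|_\fr^2$.
Replacing $\Pi_H$ by $\Pi_\Sigma$ therefore at most doubles the error.
\end{proof}

\begin{thebibliography}{DKK+16}

\bibitem[BBV08]{BBV08}
M.-F. Balcan, A. Blum, and S. Vempala.
A discriminative framework for clustering via similarity functions.
In \emph{STOC}, 2008.

\bibitem[BDJ+22]{BDJ+22}
A. Bakshi, I. Diakonikolas, H. Jia, D. M. Kane, P. K. Kothari, and S. S. Vempala.
Robustly learning mixtures of $k$ arbitrary Gaussians.
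In \emph{STOC}, 2022.

\bibitem[BE81]{BE81}
R. Bar-Yehuda and S. Even.
A linear-time approximation algorithm for the weighted vertex cover problem.
\emph{Journal of Algorithms}, 2(2):198--203, 1981.

\bibitem[CSV17]{CSV17}
M. Charikar, J. Steinhardt, and G. Valiant.
Learning from untrusted data.
In \emph{STOC}, 2017.

\bibitem[DKK+16]{DKK+16}
I. Diakonikolas, G. Kamath, D. M. Kane, J. Li, A. Moitra, and A. Stewart.
Robust estimators in high dimensions without the computational intractability.
In \emph{FOCS}, 2016.

\bibitem[DKK20]{DKK20}
I. Diakonikolas, D. M. Kane, and D. Kongsgaard.
List-decodable mean estimation via iterative multi-filtering.
In \emph{NeurIPS}, 2020. arXiv:2006.10715.

\bibitem[DKL+23]{DKL+23}
I. Diakonikolas, D. M. Kane, J. C. H. Lee, A. Pensia, and T. Pittas.
A spectral algorithm for list-decodable covariance estimation in relative
Frobenius norm.
In \emph{NeurIPS}, 2023. Theorem numbers refer to arXiv:2305.00966.

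\bibitem[DKP+21]{DKP+21}
I. Diakonikolas, D. M. Kane, A. Pensia, T. Pittas, and A. Stewart.
Statistical query lower bounds for list-decodable linear regression.
In \emph{NeurIPS}, 2021.

\bibitem[DKS17]{DKS17}
I. Diakonikolas, D. M. Kane, and A. Stewart.
Statistical query lower bounds for robust estimation of high-dimensional
Gaussians and Gaussian mixtures.
In \emph{FOCS}, 2017.

\bibitem[DKS18]{DKS18}
I. Diakonikolas, D. M. Kane, and A. Stewart.
List-decodable robust mean estimation and learning mixtures of spherical Gaussians.
In \emph{STOC}, 2018.

\bibitem[IK22]{IK22}
M. Ivkov and P. K. Kothari.
List-decodable covariance estimation.
In \emph{STOC}, 2022.

\bibitem[KW92]{KW92}
J. Kuczy\'nski and H. Wo\'zniakowski.
Estimating the largest eigenvalue by the power and Lanczos algorithms with a
random start.
\emph{SIAM Journal on Matrix Analysis and Applications}, 13(4):1094--1122, 1992.

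\bibitem[LRV16]{LRV16}
K. A. Lai, A. B. Rao, and S. Vempala.
Agnostic estimation of mean and covariance.
In \emph{FOCS}, 2016.

\bibitem[Tro12]{Tro12}
J. A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12(4):389--434, 2012.

\end{thebibliography}

\appendix

\section{Sample Complexity: Proof of Lemma~\ref{lem:sample}}\label{app:sample}

\begin{proof}
We first show that, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:dominate}
\E_S[g^2]\le1.1\,\E_D[g^2]\qquad\text{for all polynomials $g$ of degree at most two.}
\end{equation}
Substituting $x=\mu+\Sigma^{1/2}z$, we may assume for this claim that $D=\cN(0,I)$.
Let $\psi(z)\in\R^N$, where $N\le3d^2$, list the orthonormal basis $1$, $z_i$,
$(z_i^2-1)/\sqrt2$, $z_iz_j$ ($i<j$) of these polynomials.
Then~\eqref{eq:dominate} says that $\E_S[\psi\psi^\top]\preceq1.1\,I$.

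Let $t=2\ln(8nd/\delta)$ and $K=\{z:\max_iz_i^2\le t\}$. All $n$ samples lie in $K$
except with probability $2nde^{-t/2}=\delta/4$. On $K$, every entry of $\psi$ is at
most $t$ in absolute value. So the matrix
\[
Y(z)=\psi(z)\psi(z)^\top\mathbf 1_K(z)+\E_D\big[\psi\psi^\top\mathbf 1_{K^c}\big]
\]
has mean $I$, is positive semidefinite, has norm at most $Nt^2+1\le4d^2t^2$, and
dominates $\psi(z)\psi(z)^\top$ for $z\in K$. By Fact~\ref{fact:chernoff},
$\E_S[Y]\preceq1.1\,I$ except with probability $3d^2e^{-n/(1200d^2t^2)}$. This is at
most $\delta/4$ when $n\ge Cd^2\log^3(d/\delta)$ and $C$ is large enough, which
proves~\eqref{eq:dominate}.

Now let $W\subseteq S$ have $|W|\ge0.9n$. Then~\eqref{eq:dominate} gives
$\E_W[g^2]\le\frac54\E_D[g^2]$. Taking $g=x^\top Bx-\langle B,M\rangle$ and using
Fact~\ref{fact:var} proves \ref{R2}. For \ref{R1} we use a Paley--Zygmund type
argument. Let $v^\top Mv=1$ and $h(x)=(v^\top x)^2$. Then $\E_D[h]=1$, and
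$\Var_D[h]\le2$ by Fact~\ref{fact:var}, so $\E_D[(3-h)^2]\le6$. Taking $g=3-h$ gives
\[
3-\E_W[h]\le\E_W[(3-h)^2]^{1/2}\le\sqrt{7.5}<\tfrac{11}{4}.
\]
Hence $\E_W[(v^\top x)^2]\ge\frac14$, which is \ref{R1} with $L=4$.
\end{proof}

\end{document}
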